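\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\VD}{\mathcal{V}_{\neq 0}}
\newcommand{\NZ}{\mathsf{NN}_{\neq 0}}

\begin{document}

\title{Nonzero Voronoi Diagrams of Uncertain Points:\\ Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  When each of $n$ points in the plane is only known to lie in a disk,
  a query may have several possible nearest neighbors. The nonzero
  Voronoi diagram subdivides the plane according to this set of
  candidates. Agarwal, Aronov, Har-Peled, Phillips, Yi, and Zhang
  proved that its worst-case complexity is $\Theta(n^3)$, even for
  congruent disks, and is $O(\lambda n^2)$ for disjoint disks whose
  radii are within a factor $\lambda$ of each other. We give simpler
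  proofs of (i) the cubic upper bound, with no general-position
  assumption; (ii) the cubic lower bound, from one configuration of
  congruent disks with integer coordinates; and (iii) the bound for
  disjoint disks, which improves to $O(n^2\log 2\lambda)$ in the
  process.
\end{abstract}

\section{Introduction}

The Voronoi diagram of a planar point set stores the answers to all
nearest-neighbor queries in linear space. If the locations of the points
are uncertain, the natural answer to a query is the list of all points
that have some chance of being nearest, and the corresponding diagram
can be much larger. Agarwal et al.~\cite{AAHPYZ} determined how large.
The purpose of this paper is to prove their theorem with less work.

\subsection{Problem definition}

Let $\PP=\{P_1,\dots,P_n\}$ be a set of \emph{uncertain points}, that
is, independent random points in the plane, each having a density. The
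closed support $D_i$ of $P_i$, assumed bounded, is its \emph{uncertainty
region}. Write $\NZ(x)$ for the set of those $P_i$ that are nearest to
$x$ with positive probability, and put
\[
  \delta_i(x)=\min_{p\in D_i}\|x-p\|,\qquad
  \Delta_i(x)=\max_{p\in D_i}\|x-p\|,\qquad
  \Delta(x)=\min_k\Delta_k(x).
\]
Then $P_i\in\NZ(x)$ exactly when $\delta_i(x)<\Delta(x)$. Indeed, if
$\delta_i(x)<t<\Delta(x)$, then with positive probability $P_i$ is
within distance $t$ of $x$ and no other point is. If
$\delta_i(x)\ge\Delta_k(x)$, then $k\ne i$, and $P_k$ is almost surely
nearer than $P_i$.

The \emph{nonzero Voronoi diagram} $\VD(\PP)$ is the subdivision formed
by the curves
\[
  \gamma_i=\{x\mid \delta_i(x)=\Delta(x)\},\qquad 1\le i\le n .
\]
Its vertices are the intersection points of these curves and their
\emph{breakpoints}, at which more than one $\Delta_k$ attains the minimum
$\Delta$. The following wording of this definition also covers
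degenerate inputs. The \emph{label} of $x$ records the sign of
$\delta_i(x)-\Delta(x)$ for every $i$ and, if one of these signs is zero,
the set of indices $k$ with $\Delta_k(x)=\Delta(x)$. A \emph{face}
(vertex, edge, or cell) is a connected component of the set of points
with a given label. The \emph{complexity} of $\VD(\PP)$ is its number of
faces.

\subsection{Previous work}

\paragraph{Nonzero Voronoi diagrams.}
Sember and Evans~\cite{SE08} studied the diagram for disks and obtained
an $O(n^4)$ bound. The abstract of their subsequent technical
report~\cite{ES08} already announces tight bounds and efficient
algorithms. We have not examined the proofs in that report, and our
comparisons below are with~\cite{AAHPYZ}. Cheng et al.~\cite{CXY10}
studied the same structure under the name UV-diagram.

Agarwal et al.~\cite[Theorems 2.5--2.8 and 2.10]{AAHPYZ} proved an
$O(n^3)$ bound for disks and for semialgebraic regions, a matching lower
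bound for congruent disks, and the bounds $O(\lambda n^2)$ and
$\Omega(n^2)$ for disjoint disks with ratio of radii at most $\lambda$.
They also showed how to construct the diagram in $O(n^2\log n+\mu)$
expected time, where $\mu$ is its complexity.

\paragraph{Standard tools.}
We use no lemma from these papers. Besides elementary geometry and, for
semialgebraic regions, quantifier elimination, we need three textbook
facts. Running times refer to a real RAM that solves equations of bounded
degree in constant time.
\begin{itemize}
\item[(A)] Any $N$ bivariate polynomials of bounded degree partition the
  plane into $O(N^2)$ connected sets, on each of which every one of the
  polynomials has constant sign in $\{-,0,+\}$; see,
  e.g.,~\cite{BPR05}.
\item[(B)] The Voronoi diagram of $n$ sites $c_k$ under the additively
  weighted distances $\|x-c_k\|+w_k$ has $O(n)$ vertices and edges, each
  cell is star-shaped about its site, and the diagram can be computed in
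  $O(n\log n)$ time~\cite{Sha85,For87}.
\item[(C)] The arrangement of $N$ conic arcs can be computed in
  $O(N\log N+\mu)$ expected time, where $\mu$ is its complexity;
  see~\cite{Mul91,AS00}.
\end{itemize}

\subsection{Our results}

We prove the following statements about $\VD(\PP)$.
\begin{itemize}
\item[(i)] It has $O(n^3)$ complexity for disks and for semialgebraic
  regions of constant description complexity. For disks it can be
  computed in $O(n^2\log n+\mu)$ expected time
  (Theorems~\ref{thm:upper} and~\ref{thm:alg}).
\item[(ii)] It can have $\Omega(n^3)$ vertices for congruent disks
  (Theorem~\ref{thm:lower}).
\item[(iii)] For disjoint disks with ratio of radii at most $\lambda$,
  its complexity is $O(n^2\log 2\lambda)$ and can be $\Omega(n^2)$
  (Theorem~\ref{thm:disjoint}).
\end{itemize}
Here is what changes in each proof, and what is borrowed.

\paragraph{Upper bound.}
The proof in~\cite{AAHPYZ} perturbs the disks into general position,
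counts breakpoints with Davenport--Schinzel sequences, counts crossings
separately, and then passes from vertices to faces. We fix the index $k$
that attains $\Delta$. What remains is an arrangement of $O(n)$ curves of
bounded degree, so faces of all dimensions are counted at once. The
algorithm is that of~\cite{AAHPYZ}, except that each $\gamma_i$ is read
off a weighted Voronoi diagram. The link between uncertain disks and such
diagrams is not new; see~\cite{SE08,AAHPYZ}.

\paragraph{Lower bound.}
There are two cubic constructions in~\cite{AAHPYZ}. The first uses
unequal radii, and the second obtains equal radii by perturbing a
configuration of tangent disks. We keep the layout of the first, and its
continuity argument along a bisector. Letting the middle disks overlap
makes this layout work for equal radii, and reduces the verification to
two comparisons.

\paragraph{Disjoint disks.}
This is the most involved part of the original proof. For each pair of
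disks and each scale, Lemma~2.9 of~\cite{AAHPYZ} classifies tangencies,
shrinks the tangent disks, and shows that they cut disjoint arcs from an
auxiliary circle. We also work with one pair at a time, but replace all
of this by the inscribed angle theorem: the disks far from the pair
contribute at most four vertices altogether. The other disks are counted
by the usual dyadic area argument, summed over all pairs.

\medskip
We do not revisit the other results of~\cite{AAHPYZ}, namely those on
discrete distributions, query structures, and probabilities, and the
extensions stated there without details (the algorithm for semialgebraic
regions and the bound for fat regions).

\section{Complexity of the nonzero Voronoi diagram}

When $D_i$ is a disk, $c_i$ denotes its center and $r_i>0$ its radius, so
that $\Delta_i(x)=\|x-c_i\|+r_i$ and
$\delta_i(x)=\max\{\|x-c_i\|-r_i,0\}$. For disks, $\gamma_i$ is contained
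in the union over $k\ne i$ of the sets
\[
  \gamma_{ik}=\{x\mid\delta_i(x)=\Delta_k(x)\}
             =\{x\mid \|x-c_i\|-\|x-c_k\|=r_i+r_k\}.
\]
The set $\gamma_{ik}$ is a branch of a hyperbola with foci $c_i,c_k$ if
$D_i$ and $D_k$ are disjoint, a ray on the line $c_ic_k$ if they touch
externally, and empty otherwise.

\subsection{Upper bound}

A region is \emph{semialgebraic of constant description complexity} if
it is a Boolean combination of $O(1)$ polynomial inequalities of bounded
degree. Disks are an example.

\begin{theorem}\label{thm:upper}
  If the uncertainty regions of $\PP$ are disks, or more generally
  semialgebraic sets of constant description complexity, then $\VD(\PP)$
  has $O(n^3)$ faces.
\end{theorem}

\begin{proof}
  Fix $k$, and consider the $2n$ functions
  \begin{equation}\label{eq:family}
    \delta_i-\Delta_k,\qquad \Delta_i-\Delta_k\qquad(1\le i\le n).
  \end{equation}
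  The sign of each is determined by the signs of $O(1)$ polynomials of
  bounded degree. For disks this follows by squaring
  twice,\footnote{For $s\ge0$, put $L=A-B-s^2$. Then
  $\sqrt A-\sqrt B-s$ is negative if $L<0$, and otherwise has the sign of
  $L^2-4s^2B$. Here $A$ and $B$ are the squared distances from $x$ to two
  centers.} and in general by quantifier elimination. By~(A), the plane
  splits into $O(n^2)$ connected pieces on which all the
  functions~\eqref{eq:family} have constant sign. Keep the pieces on
  which $\Delta_i-\Delta_k\ge0$ for all $i$, that is, on which
  $\Delta=\Delta_k$. On a kept piece the signs of~\eqref{eq:family}
  determine the label, so the piece lies in a single face.

  As $k$ ranges from $1$ to $n$, we keep $O(n^3)$ pieces, and they cover
  the plane. Hence every face contains one of them.
\end{proof}

To construct the diagram, we first construct the individual curves.

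\begin{lemma}\label{lem:curve}
  If the uncertainty regions are disks, then each $\gamma_i$ consists of
  $O(n)$ arcs of the curves $\gamma_{ik}$, and these arcs can be found in
  $O(n\log n)$ time.
\end{lemma}

\begin{proof}
  Give $c_i$ the weight $-r_i$ and every other center $c_k$ the weight
  $r_k$. Then $\gamma_i$ is the set of points at which $c_i$ is a nearest
  weighted site and is tied with another site. It is therefore the
  boundary of the Voronoi cell of $c_i$, its breakpoints are Voronoi
  vertices, and (B) applies.\footnote{Equal or tangent disks may produce
  Voronoi cells without interior. To avoid these, use as sites, besides
  $c_i$, only the centers of the disks that are disjoint from $D_i$ and
  contain no smaller disk, without repetitions. The only parts of
  $\gamma_i$ that are missed come from disks $D_k$ touching $D_i$
  externally. For such a disk $\delta_i\le\Delta_k$ everywhere, with
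  equality on a ray pointing away from $c_i$. We clip each such ray to
  the star-shaped cell by binary search and add it to the list of arcs.}
\end{proof}

Applying (C) to the $O(n^2)$ arcs of all the curves gives the following.

\begin{theorem}\label{thm:alg}
  If the uncertainty regions of $\PP$ are disks and $\VD(\PP)$ has $\mu$
  faces, then $\VD(\PP)$ can be constructed in $O(n^2\log n+\mu)$
  expected time.
\end{theorem}

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
  For every $n\ge3$ there are $n$ congruent disks whose nonzero Voronoi
  diagram has at least $\lfloor n/3\rfloor^3$ vertices.
\end{theorem}

\begin{proof}
  Let $m=\lfloor n/3\rfloor$. Take the disks of radius $r=5m^4$ centered
  at
  \[
    a_i=(-2r-i,\,0),\qquad b_j=(2r+j,\,0),\qquad e_k=(0,\,4mk),
  \]
  for $1\le i,j\le m$ and $1\le k\le n-2m$. Fix $i,j,k\le m$ and put
  $h=(i+j)/2$. The point $q=((j-i)/2,\,y)$ has the same distance
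  $\delta=\sqrt{(2r+h)^2+y^2}-r$ from the disks centered at $a_i$ and
  $b_j$. For $0\le y\le 4m^2$ we have
  \[
    r+h\;\le\;\delta\;\le\;r+h+\frac{y^2}{4r}\;<\;r+h+1\;\le\;r+2m .
  \]
  At $y=4mk$, the disk centered at $e_k$ gives
  \[
    \Delta(q)\le r+|j-i|/2<r+h\le\delta .
  \]
  At $y=4mk-2m$, all $n$ centers are at distance at least $2m$ from $q$,
  so
  \[
    \Delta(q)\ge r+2m>\delta .
  \]
  Thus $\Delta(q)=\delta$ for some $y$ strictly between these two values,
  and there the curves of $a_i$ and $b_j$ meet. This point is a vertex:
  the two curves can meet only on the vertical line traced by $q$, which
  misses $a_i$ and hence meets the curve of $a_i$ in finitely many
  points.

  The $m^3$ vertices are distinct. The height of $q$ determines $k$. The
  distances from $q$ to $a_1,\dots,a_m$ are strictly increasing, so the
  equation $\|q-a_i\|=\Delta(q)+r$ determines $i$. The same holds
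  for~$j$.
\end{proof}

\subsection{Disjoint disks}

From now on the $D_i$ are pairwise disjoint disks. Call two of them,
$D_i$ and $D_k$, \emph{close} if $\|c_i-c_k\|<3(r_i+r_k)$, and let $n_i$
be the number of other disks close to $D_i$.

We bound the number of intersections of two curves, say $\gamma_1$ and
$\gamma_2$. These lie on the bisector
$\beta=\{x\mid\delta_1(x)=\delta_2(x)\}$, which is a line or a branch of
a hyperbola with foci $c_1,c_2$, and which avoids $D_1$ and $D_2$. The
line $c_1c_2$ cuts $\beta$ into two closed \emph{halves}. Let $f_k$ be
the restriction of $\Delta_k-\delta_1$ to $\beta$. Since $f_1,f_2>0$,
\begin{equation}\label{eq:cross}
  \gamma_1\cap\gamma_2=\bigl\{q\in\beta\bigm|\min_{k\ge3}f_k(q)=0\bigr\}.
\end{equation}
Each $f_k$ has at most four zeros, because $\gamma_{1k}$ lies on a
hyperbola, and $\beta$ lies on a line or on a hyperbola with a different
pair of foci.

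\begin{lemma}\label{lem:far}
  If $k\ge3$ and $D_k$ is close to neither $D_1$ nor $D_2$, then $f_k$
  has at most one zero on each half of $\beta$, and it changes sign
  there.
\end{lemma}

\begin{proof}
  It suffices to show that the derivative of $f_k$ is nonzero and has the
  same sign at all zeros on one half, since this is impossible for two
  consecutive zeros.

  Let $q$ be a zero, and let $t=\delta_1(q)=\delta_2(q)=\Delta_k(q)$. We
  have $q\ne c_k$, as otherwise $D_k$ would touch $D_1$. For
  $a\in\{1,2,k\}$, let $u_a$ be the unit vector from $q$ toward $c_a$,
  and let $p_a=q+tu_a$. Then $p_a\in D_a$, so $p_1,p_2,p_k$ are three
  distinct points of a circle centered at $q$. Let $\alpha$ be the
  directed angle from $p_1-p_k$ to $p_2-p_k$, taken modulo $2\pi$. The
  three points are not collinear, so $\sin\alpha\ne0$.

  The gradient $u_1-u_2$ of $\delta_2-\delta_1$ vanishes nowhere on
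  $\beta$. Turning it counterclockwise by $\pi/2$ gives a tangent vector,
  with which we orient $\beta$. The gradient of $\Delta_k-\delta_1$ at
  $q$ is $u_1-u_k$, so the derivative of $f_k$ along this tangent is
  $\det(u_1-u_2,\,u_1-u_k)$. Its sign is the orientation of the triangle
  $p_1p_2p_k$, which is the sign of $\sin\alpha$. Two observations
  determine this sign.
  \begin{itemize}
  \item[(a)] By the inscribed angle theorem, $2\alpha$ is the directed
    angle from $c_1-q$ to $c_2-q$. Thus $\sin2\alpha\ge0$ on one half of
    $\beta$, and $\sin2\alpha\le0$ on the other. On a fixed half,
    $\alpha$ is therefore confined to two opposite closed quadrants.
  \item[(b)] For $a=1,2$, the vector $p_a-p_k$ differs from $c_a-c_k$ by
    a vector of length at most $r_a+r_k\le\|c_a-c_k\|/3$. Their
    directions thus differ by at most $\arcsin(1/3)<\pi/8$. Hence
    $\alpha$ differs by less than $\pi/4$ from the directed angle from
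    $c_1-c_k$ to $c_2-c_k$, which does not depend on $q$.
  \end{itemize}
  An open interval of angles of length $\pi/2$ cannot meet two opposite
  closed quadrants. So $\alpha$ lies in the same quadrant for all zeros
  on one half, and $\sin\alpha$ has the same sign at all of them.
\end{proof}

\begin{lemma}\label{lem:pair}
  For $i\ne j$, we have $|\gamma_i\cap\gamma_j|\le4(1+n_i+n_j)$.
\end{lemma}

\begin{proof}
  Take $i=1$ and $j=2$. The disks close to $D_1$ or $D_2$ account for at
  most $4(n_1+n_2)$ points of the finite set~\eqref{eq:cross}. Any other
  point $q$ of this set is a zero of a function $f_k$ to which
  Lemma~\ref{lem:far} applies. If $q$ lay between two points
  of~\eqref{eq:cross} on the same half of $\beta$, then $f_k$ would be
  negative at one of them, which is impossible. So $q$ is the first or
  the last point of~\eqref{eq:cross} on its half, and there are at most
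  four such points.
\end{proof}

\begin{theorem}\label{thm:disjoint}
  If the uncertainty regions of $\PP$ are pairwise disjoint disks whose
  radii are within a factor $\lambda$ of each other, then $\VD(\PP)$ has
  $O(n^2\log2\lambda)$ faces, and in particular $O(\lambda n^2)$. There
  are $n$ disjoint unit disks for which it has $\Omega(n^2)$ vertices.
\end{theorem}

\begin{proof}
  Charge each close pair to its smaller disk $D_i$, breaking ties
  arbitrarily. For $t\ge r_i$, a disk close to $D_i$ with radius in
  $[t,2t)$ lies within distance $11t$ of $c_i$. Comparing areas, there
  are at most $121$ such disks. Taking $t=r_i,2r_i,4r_i,\dots$ shows that
  $D_i$ is charged at most $121\log_2 2\lambda$ times. Hence
  $\sum_i n_i=O(n\log2\lambda)$, and by Lemma~\ref{lem:pair},
  \[
    X:=\sum_{i<j}|\gamma_i\cap\gamma_j|
      \;\le\;2n^2+4n\sum_i n_i\;=\;O(n^2\log2\lambda).
  \]
  By Lemma~\ref{lem:curve} the curves consist of $O(n^2)$ arcs, and the
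  intersections cut these arcs at most $2X$ times. So there are
  $O(n^2+X)$ vertices and edges. Each edge borders at most two cells, so
  the same bound holds for the cells.

  For the lower bound we use a row of disks, as in~\cite{AAHPYZ}. Center
  unit disks at $c_i=(3i,0)$, let $j\ge i+2$, and move $q$ upward from
  the midpoint of $c_ic_j$. Initially
  $\Delta(q)\le\Delta_{i+1}(q)=\delta_i(q)-1$, while
  $\Delta(q)-\delta_i(q)$ tends to $2$ as $q$ goes to infinity. So $q$
  passes through a point of $\gamma_i\cap\gamma_j$. No point is
  equidistant from three collinear centers, so these $\binom{n-1}{2}$
  vertices are distinct.
\end{proof}

\paragraph{Remark.}
The ratio $\lambda$ enters only through the number of close pairs. For
disjoint disks of arbitrary radii with $K$ close pairs, the same proof
gives the bound $O(n^2+nK)$.

\section{Conclusions}

The cubic upper bound reflects the fact that the nonzero Voronoi diagram
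is assembled from $n$ planar arrangements, and three rows of congruent
disks attain it. For disjoint disks, only close pairs can make the
diagram more than quadratic. Two questions are left open here.
\begin{itemize}
\item[(i)] What is the exact worst-case complexity for disjoint disks, as
  a function of both $n$ and $\lambda$?
\item[(ii)] Does the bound $O(n^2\log2\lambda)$ extend to disjoint fat
  convex regions of constant description complexity?
\end{itemize}

\end{document}
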